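\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\el}{e^{\rm l}}
\newcommand{\eh}{e^{\rm h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Supersolid ground states of the hard-core Bose-Fermi-Hubbard model on a double-well lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ground states of the hard-core Bose-Fermi-Hubbard model on a cubic double-well lattice are studied at the particle-hole symmetric point. The bosonic hopping has infinite range, the fermions hop between nearest neighbours, and the on-site interaction $g$ is not decoupled. It is proved that, at small fixed $g$, a condensate coexists with spontaneous chess-board long-range order. Both order parameters and the boundaries of the supersolid region are obtained exactly as $g\to0$. The width of this region decreases strictly with the anisotropy of the fermionic hopping. The region is displaced from the mean field prediction by an amount that can exceed its width.

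\medskip\noindent PACS: 37.10.Jk, 67.85.Pq, 71.10.Fd
\end{abstract}

\section{Introduction}

Mixtures of bosonic and fermionic atoms in optical lattices are described by the Bose-Fermi-Hubbard model (BFHM) \cite{albus}. A nested Fermi surface can produce a density wave in such a mixture without destroying the condensate, which gives a supersolid (SS) phase \cite{blatter}. This phase was found in mean field theories \cite{orth,bukov} and in dynamical mean field theory \cite{titvinidze,anders}. The calculation in \cite{titvinidze} includes hard-core bosons at half filling.

Mysakovych \cite{mys} studied hard-core bosons and fermions on a double-well lattice of the type realized in \cite{sebby}. Both the bosonic hopping and the boson-fermion interaction were decoupled there. The resulting equations were solved numerically for several pairs of fermionic hopping parameters $t_1,t_2$, and the SS region was narrower for $t_1\ne t_2$. Corrections to these approximations were left open.

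The rigorous results closest to this problem concern one kind of order at a time. Kennedy and Lieb \cite{kl} proved chess-board order for immobile bosons (the Falicov-Kimball model). At strong coupling this order survives a small hopping of the heavy particles \cite{dff}. Aizenman et al.\ \cite{alssy} proved condensation of hard-core bosons in a staggered potential, where the modulation is imposed from outside. We know of no published proof that both orders arise spontaneously in the hard-core BFHM.

Here we give such a proof on the lattice of \cite{mys}, and determine the SS region at weak coupling. The equations of \cite{mys} depend on the bosonic hopping only through its sum $\Omega$. We take this hopping to have infinite range, the case in which its decoupling is exact. No approximation is made for the fermions or for the interaction. In particular, the density wave has to be generated by short-range terms, and it must be shown to survive domain walls and the strong quantum fluctuations of the condensed bosons.

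The proof combines the operator convexity argument of \cite{kl}, coarse-grained contours of the type used for Kac potentials \cite{cp}, localization in Fock space \cite{lewin}, and the hole-filling iteration \cite{widman}. Probabilities of contours are bounded by an exponential reweighting of the ground state. Related uses of energy bounds are found in \cite{fl,yin,mishra}. Reflection positivity is not needed.

\section{Model and results}

\subsection{Hamiltonian and main theorem}

Consider a periodic cubic lattice with $N=L^3$ sites and even $L$. Let $\ve_x=1$ on sublattice A and $\ve_x=-1$ on sublattice B. The fermionic hopping is $t_1$ on the bond leaving each A site in the positive direction of the first axis, and $t_2$ on the other bonds. Let $T_{xy}=-t_{xy}$. In the pseudospin representation,
\begin{equation}\label{ham}
\begin{split}
H&=H_0-\frac{2\Omega}{N}\sum_{x\in{\rm A},\,y\in{\rm B}}(S^+_xS^-_y+S^+_yS^-_x),\\
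H_0&=\sum_{x,y}T_{xy}c^+_xc_y+g\sum_xS^z_x\left(n_x-\tfrac12\right).
\end{split}
\end{equation}
This is the grand canonical Hamiltonian of \cite{mys} with $\Omega_{ij}=2\Omega/N$, $E=0$, $\mu=0$ and $h=g/2$. We put
\[
t_2=1,\qquad v=|g|/2,\qquad t_1=1+Dv,
\]
so that $D$ measures the anisotropy. The operator $T^2$ is translation invariant, with symbol $|t_k|^2$, where
\[
t_k=(2+Dv)\cos k_1+2\cos k_2+2\cos k_3+iDv\sin k_1 .
\]
Write $\int_k$ for the average over $[-\pi,\pi]^3$ and $\tau_k=2\sum_j\cos k_j$. Define
\begin{gather}
\chi(\Delta)=\int_k\frac1{\sqrt{|t_k|^2+\Delta^2}},\qquad
\kappa=\int_k\int_{k'}\frac1{|\tau_k|+|\tau_{k'}|},\nonumber\\
\Phi_D(m)=\int_k\delta(\tau_k)\ln\frac{1+D^2\sin^2k_1}{m^2+D^2\sin^2k_1},\qquad z_c(D)=\Phi_D(0).\label{Phi}
\end{gather}

Take any ground states of \eqref{ham} and average them over the even translations, that is, those preserving the sublattices. The condensate density and the chess-board order parameter are
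\[
n_0=\lim_{L\to\infty}\frac1{N^2}\sum_{x,y}\av{S^+_xS^-_y},\qquad
\mathcal S=\lim_{R\to\infty}\lim_{L\to\infty}
\Big\langle\Big(R^{-3}\sum_{x\in[1,R]^3}\ve_xS^z_x\Big)^2\Big\rangle .
\]
The limit in $L$ is taken along any subsequence on which the first expression and all local expectations converge.

\begin{theorem}
Fix real numbers $D$ and $z$, and let
\begin{equation}\label{Om}
\Omega=v^2\,[\chi(v)-\kappa+z].
\end{equation}
Put $m_*=1$ for $z\le0$ and $m_*=0$ for $z\ge z_c(D)$. Otherwise let $m_*\in(0,1)$ be the unique solution of $\Phi_D(m_*)=z$. Then, as $v\to0$,
\[
n_0\to\frac{1-m_*^2}{4},\qquad \mathcal S\to\frac{m_*^2}{4},
\]
uniformly in the choice of ground states and subsequences. In particular, if $0<z<z_c(D)$, then $n_0>0$ and $\mathcal S>0$ for every sufficiently small $g\ne0$.
\end{theorem}

The limits in $L$ and $R$ are taken at fixed $g$, so both orders have infinite range.

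For the proof we use $\sigma_x=2\operatorname{sgn}(g)\ve_xS^z_x=\pm1$ and $X_x=2S^x_x$. The interaction becomes $v\ve_x\sigma_x(n_x-\frac12)$. The particle-hole transformation
\begin{equation}\label{ph}
c_x\to\ve_xc^+_x,\qquad \sigma_x\to-\sigma_x,\qquad X_x\to X_x
\end{equation}
preserves each site and bond term of $H_\Gamma=H_0-\Gamma\sum_xX_x$.

We work on $\mathbb Z^3$ with the maximum norm. Tile it by \emph{cells} $Q$ of side $\xi=2\lceil1/v\rceil$, grouped into \emph{blocks} $B$ of side $K\xi$. The large integer $K$ is fixed before $v\to0$. Positive constants $c,C$ are independent of $K$ and $v$, while $C_K$ may depend on $K$. All terms $o(1)$ refer to $v\to0$ and are uniform in the state and the region. We abbreviate
\[
\omega_0=v/K^2,\qquad\omega_1=K^2v,\qquad \Err(V)=v^2|V|\,[CK^{-2}+o(1)],
\]
where $|V|$ is the number of sites in $V$.

\subsection{Fermions in a static field}

For $\vp:\mathbb Z^3\to[-1,1]$ let $T_\vp=T+v\ve\vp$, $G_\vp=(T_\vp-i\omega)^{-1}$ and $G=G_0$. The density of states of $\operatorname{Re}t_k$ is bounded, and is positive near zero. Hence
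\[
r(\omega):=\sum_y|G(x,y)|^2=\int_k\frac1{|t_k|^2+\omega^2}\le C\min(\omega^{-1},\omega^{-2}),
\]
and $r(\omega)\ge c/\omega$ for $v\le\omega\le1$. Put $\hat\omega=\min(\omega,1)$. For a real function $f$ with Lipschitz constant at most $c\hat\omega$,
\begin{equation}\label{CT}
\|e^fG_\vp e^{-f}\|\le\frac2\omega,\qquad
\sum_ye^{c\hat\omega|x-y|}|G_\vp(x,y)|^2\le C\Big(1+\frac v\omega\Big)^2r(\omega).
\end{equation}
Indeed, $T'=e^fT_\vp e^{-f}$ differs from $T_\vp$ by at most $\omega/2$ in norm, which gives the first bound. The second follows from $(T'-i\omega)^{-1}=[1-(T'-i\omega)^{-1}(T'-T)]G$. At $\omega=v$ it gives
\begin{equation}\label{dos}
[(T_\vp^2+v^2)^{-1}]_{xx}\le C/v .
\end{equation}

Measured from its value at $g=0$, the local energy of the Fermi sea is
\[
e_x(\vp)=-\tfrac12\big(|T_\vp|-|T|\big)_{xx}
=\frac1\pi\int_0^\infty\omega\operatorname{Im}(G_\vp-G)_{xx}\,d\omega .
\]
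The integrand is even in $\vp$, because $\ve T_\vp\ve=-T_{-\vp}$. By \eqref{dos}, the range $\omega<\omega_0$ contributes $O(v\omega_0)$. For $\omega>\omega_1$ we expand in $\vp$. The odd orders vanish, and the fourth-order remainder of the integrand is at most $v^4r(\omega)/\omega^2$. Thus
\begin{gather}
e_x(\vp)=\el_x(\vp)+\eh_x(\vp)+O(v^2/K^2),\label{split}\\
\el_x=\frac1\pi\int_{\omega_0}^{\omega_1}\omega\operatorname{Im}(G_\vp-G)_{xx}\,d\omega,\qquad
\eh_x=\frac{v^2}\pi\int_{\omega_1}^\infty\omega\operatorname{Im}(G\ve\vp G\ve\vp G)_{xx}\,d\omega.\nonumber
\end{gather}

The element $G(x,y)$ is imaginary within a sublattice and real between sublattices. Therefore $\Tr(G\ve\vp)^2=-\sum|G(x,y)|^2\vp_x\vp_y$ for finitely supported $\vp$. Using $\partial_\omega G=iG^2$ and integrating by parts, we obtain
\begin{equation}\label{J}
\begin{split}
\sum_x\eh_x(\vp)&=-\frac12\sum_{x,y}J_{xy}\vp_x\vp_y,\\
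J_{xy}&=\frac{v^2}\pi\Big[\omega_1|G(x,y)|^2_{\omega=\omega_1}+\int_{\omega_1}^\infty|G(x,y)|^2d\omega\Big]\ge0 .
\end{split}
\end{equation}
With $\cJ=\sum_{y\ne x}J_{xy}$ and $J_0=J_{xx}$,
\begin{equation}\label{Jb}
\big|\cJ-\tfrac12v^2\chi(v)\big|\le C_Kv^2,\qquad
J_0=v^2\big[\tfrac12\kappa+o(1)\big],\qquad\sum_yJ_{xy}^2\le Cv^4 .
\end{equation}
The first estimate follows from $\chi(v)=\frac2\pi\int_0^\infty r(\sqrt{\omega^2+v^2})\,d\omega$. It shows that $\cJ$ is of order $v^2\ln(1/v)$. The second follows from $G(x,x)=i\omega r(\omega)$ by dominated convergence. For the third, the Hausdorff-Young inequality gives $\|G(x,\cdot)\|_4^2\le C\min(\omega^{-1/2},\omega^{-2})$, which is integrable.

The term $\eh_x$ depends only weakly on distant sites. By \eqref{CT}, changing $\vp$ at distances at least $j$ from $x$ changes it by at most
\[
\alpha_j=Cv^2\Big[e^{-c\omega_1j}+\int_{\omega_1}^\infty r(\omega)e^{-c\hat\omega j}d\omega\Big].
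\]
The same quantity bounds $\sum_{|y-x|\ge j}J_{xy}$, and $\sum_{j\ge0}(K\xi+j)^2\alpha_j\le Cv^2(K\xi)^3/K^3$. Let $V$ be a finite union of blocks, and let $\vp'=\pm\vp$ on each component of its complement. Summing over the distance from the faces of the blocks gives
\begin{equation}\label{cut}
\begin{split}
\Big|\sum_{x\in V}\eh_x(\vp)+\frac12\sum_{x,y\in V}J_{xy}\vp_x\vp_y\Big|+\sum_{x\in V,\,y\notin V}J_{xy}&\le\Err(V),\\
\sum_{x\notin V}|\eh_x(\vp)-\eh_x(\vp')|&\le\Err(V).
\end{split}
\end{equation}

\subsection{Fluctuations of the bosons}

Any state of the mixture defines a probability law for the commuting variables $\sigma_x$. Let $\bar\sigma_x$ be the conditional mean of $\sigma_x$ given all the other $\sigma_y$. For a parameter $m\in[0,1]$ put $b=\sqrt{1-m^2}$ and
\[
p_{xy}=\frac{J_{xy}(1-\delta_{xy})}{\cJ},\quad
u_x=\sum_yp_{xy}\sigma_y,\quad
\eta_x=\operatorname{sgn}u_x,\quad
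\zeta_x=|\bar\sigma_x-u_x|+\big||u_x|-m\big|,
\]
with $\operatorname{sgn}0=1$. The sign $\eta_x$ selects one of the two chess-board patterns. By \eqref{Jb}, $\beta:=\sum_yp_{xy}^2$ satisfies $\cJ\beta=o(v^2)$, and $\max p_{xy}=o(1)$.

\begin{lemma}\label{L1}
Let $V$ be a finite union of blocks and let $\vp=\sigma$ on $V$. In every state,
\[
\sum_{x\in V}\av{\eh_x(\vp)-\cJ bX_x}\ge-\frac{J_0+\cJ(1+b^2)}2\,|V|+c\cJ\sum_{x\in V}\av{\zeta_x^4}-\Err(V).
\]
The product state with $\av{\sigma_x}=m$ and $\av{X_x}=b$ attains the first term on the right within $\Err(V)$.
\end{lemma}

\begin{proof}
Let $P$ be the restriction of $p$ to $V$, so that $\|P\|\le1$. Put $u^V=P\sigma$ and $(f,f')=\sum_{x\in V}\av{f_xf'_x}$. Conditioning in the off-diagonal terms of $P^2$ gives
\[
\|u^V\|^2=(\sigma,P^2\sigma)\le(\bar\sigma,Pu^V)+2\beta|V| .
\]
Hence $\|u^V\|^2\le\|\bar\sigma\|^2+4\beta|V|$, and
\[
(\sigma,P\sigma)=(\bar\sigma,u^V)\le\|\bar\sigma\|^2-\tfrac12\|\bar\sigma-u^V\|^2+2\beta|V| .
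\]
The conditional state of one spin is a $2\times2$ density matrix, so $\av{X_x}\le\av{\sqrt{1-\bar\sigma_x^2}}$. Moreover,
\[
-b\sqrt{1-\bar\sigma_x^2}-\frac{\bar\sigma_x^2}2+\frac{1+b^2}2
=\frac12\Big(\sqrt{1-\bar\sigma_x^2}-b\Big)^2\ge\frac18(|\bar\sigma_x|-m)^4 .
\]
Insert these bounds in \eqref{cut}, which also permits the replacement of $u^V$ by $u$. The inequality follows because $\zeta_x\le2|\bar\sigma_x-u_x|+||\bar\sigma_x|-m|$. The statement about the product state follows directly from \eqref{cut}.
\end{proof}

The next lemma shows that the low frequencies respond only to the averaged field $m\eta$. Block averages are denoted by $\sigma_B$, $\eta_B$, and so on.

\begin{lemma}\label{L2}
Let $0\le w_x\le1$ be supported in a finite set $W$. Let $\vp=\sigma$ and $\tilde\vp=m\eta$ on $W$, and let both equal the same nonrandom field outside $W$. Then
\[
\Big|\sum_xw_x\av{\el_x(\vp)-\el_x(\tilde\vp)}\Big|\le C_Kv^2\sum_{x\in W}[\av{\zeta_x}+o(1)].
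\]
This remains true if both fields are multiplied by nonrandom signs. It also remains true if, on a part of $W$, $\vp$ consists of new independent spins of mean $m$ and $\tilde\vp=m$. For every block,
\begin{equation}\label{block}
\av{|\sigma_B-m\eta_B|}\le C\av{\zeta_B}^{1/2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{CT}, the derivative
\[
A_y(\vp)=\frac{\partial}{\partial\vp_y}\sum_xw_x\el_x(\vp)
=-\frac{v\ve_y}\pi\int_{\omega_0}^{\omega_1}\omega\operatorname{Im}(G_\vp wG_\vp)_{yy}\,d\omega
\]
is bounded by $C_Kv^2$. Thus $m\eta$ may be replaced by $u$ on $W$. Along the interpolation $\vp^t=u+t(\sigma-u)$ on $W$, the derivative in $t$ is $\sum_{y\in W}(\sigma_y-u_y)A_y(\vp^t)$.

Flipping $\sigma_y$ changes $\vp^t_y$ by at most 2 and every other component by $o(1)$. The resolvent identity and the bound $v|G_\vp(y,y)|\le C_K\sqrt v$ show that the vector $G_{\vp^t}(\cdot,y)$ changes by $o(1)$ times its norm. Hence $A_y(\vp^t)$ is within $o(v^2)$ of a function independent of $\sigma_y$. Conditioning then replaces $\sigma_y-u_y$ by $\bar\sigma_y-u_y$, which proves the estimate. Nonrandom signs do not affect the argument. For a new spin use $m$ in place of both $u_y$ and $\bar\sigma_y$.

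Finally, one flip changes $\sigma_B-u_B$ by at most $4/|B|$. The same conditioning gives $\av{(\sigma_B-u_B)^2}\le2\av{\zeta_B}+C/|B|$, and \eqref{block} follows.
\end{proof}

\subsection{Energy of domain walls}

In this subsection $\eta$ is any field with values $\pm1$. Define
\[
\Theta_x(\eta)=\el_x(m\eta)-\el_x(m),\qquad
\mathsf p_\eta(Q)=\xi^{-6}\sum_{Q'}\#\{(x,y)\in Q\times Q':\eta_x\ne\eta_y\},
\]
where $Q'$ runs over the six neighbours of $Q$. The quantity $\mathsf p_\eta(Q)\le6$ measures the amount of wall near $Q$. It is at least the fraction of minority signs in $Q$. It is at least $1/2$ if $Q$ and a neighbour have different majority signs, with ties broken arbitrarily.

\begin{lemma}\label{L3}
For all $m\in[0,1]$ one has $\Theta_x(\eta)\ge0$. Suppose also that $m\ge m_0>0$ and that $\eta=1$ outside a finite set. For large $K$ and every set $U$,
\begin{align}
\sum_{x\in U}\Theta_x(\eta)&\le Cv^2\xi^3\ln K\sum_Q\mathsf p_\eta(Q)e^{-cv\dist(Q,U)},\label{up}\\
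\sum_{x\in\mathbb Z^3}\Theta_x(\eta)&\ge cv^2\xi^3\sum_Q\mathsf p_\eta(Q).\label{low}
\end{align}
The constants may depend on $m_0$.
\end{lemma}

\begin{proof}
Put $\Delta=vm$, $\tilde\omega=\sqrt{\omega^2+\Delta^2}$ and $\tilde G=(T-i\tilde\omega)^{-1}$. Then $T_{m\eta}^2=T^2+\Delta^2+Y$ with $Y=\Delta\ve[\eta,T]$. Let $R_0=(T^2+\tilde\omega^2)^{-1}$ and $R_1=(T_{m\eta}^2+\omega^2)^{-1}$. Since $Y$ exchanges the sublattices, $R_0YR_0$ has zero diagonal. Therefore
\begin{equation}\label{KL}
\Theta_x=\frac1\pi\int_{\omega_0}^{\omega_1}\omega^2(R_0YR_1YR_0)_{xx}\,d\omega\ge0 .
\end{equation}
The inequalities $T_{m\eta}^2\le2T^2+2\Delta^2$ and $T^2\le2T_{m\eta}^2+2\Delta^2$ give
\begin{equation}\label{RR}
\tfrac12R_0\le R_1\le3(\tilde\omega/\omega)^2R_0 .
\end{equation}

\emph{Upper bound.} We have $(R_0YR_0YR_0)_{xx}=\Delta^2\|[\tilde G,\eta]\tilde G^\dagger\delta_x\|^2$, where $\delta_x$ is the unit vector at $x$. Apply \eqref{CT} with $f=cv\dist(\cdot,U)$. The integrand of \eqref{KL}, summed over $U$, is then at most $12\Delta^2$ times the left side of
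\begin{equation}\label{pair}
\sum_{x,y}|\tilde G(x,y)|^2(\eta_x-\eta_y)^2e^{-2f(y)}
\le\frac{C\xi^3}{\tilde\omega}\sum_Q\mathsf p_\eta(Q)e^{-cv\dist(Q,U)}.
\end{equation}
To verify \eqref{pair}, suppose that $\eta_x\ne\eta_y$. Either one of these signs is a minority in its cell, or the majority sign changes within distance $|x-y|+C\xi$ of $y$. Summing both alternatives with \eqref{CT} gives \eqref{pair}. Integration over $\omega$ proves \eqref{up}.

\emph{Lower bound.} Let $\mathcal P(\omega)$ be the left side of \eqref{pair} with $f=0$. Then $\Tr(R_0Y)^2=\Delta^2\mathcal P(\omega)$, and its derivative in $\omega$ is $-4\omega\Tr(R_0YR_0YR_0)$. Keeping only $\omega\ge v$ in \eqref{KL} and using \eqref{RR}, we find
\[
\sum_x\Theta_x\ge\frac{v\Delta^2}{8\pi}[\mathcal P(v)-\mathcal P(\omega_1)].
\]
By \eqref{pair}, $\mathcal P(\omega_1)\le C\xi^3(K^2v)^{-1}\sum\mathsf p_\eta$. It is therefore enough to show that
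\begin{equation}\label{mix}
d(y):=\sum_x(\eta_{x+y}-\eta_x)^2\le C(1+v|y|)^2\,v\mathcal P(v).
\end{equation}
Indeed, summing \eqref{mix} over $|y|\le2\xi$ gives $\mathcal P(v)\ge c\xi^3v^{-1}\sum\mathsf p_\eta$.

Set $\omega=v$ and $\hat R(k)=(|t_k|^2+\tilde\omega^2)^{-1}$. The pairs within one sublattice give
\[
\mathcal P(v)\ge\int_q|\widehat{\eta-1}(q)|^2\mathcal N(q)^2,\qquad
\mathcal N(q)^2=\tilde\omega^2\int_k[\hat R(k+q)-\hat R(k)]^2 .
\]
Let $\|q\|$ be the distance from $q$ to $\{0,(\pi,\pi,\pi)\}$ modulo $2\pi$. We claim that
\begin{equation}\label{N}
\mathcal N(q)^2\ge cv^{-1}\min(1,\|q\|^2/v^2).
\end{equation}
Let $\Sigma$ be the set where $|\operatorname{Re}t_k|\le v$ and $\frac14\le|\cos k_j|\le\frac34$ for all $j$. Its measure is at least $cv$, and $\hat R\ge c/v^2$ on it. First let $\|q\|\ge Av$, with $A$ a large constant. There are two cases.

If $|\sin q_j|\ge Av/4$ for some $j$, the reflection $k_j\to-k_j$ preserves $\Sigma$ and changes $\operatorname{Re}t_{k+q}$ by at least $cAv$. Otherwise $q$ is within $Av$ of one of the six remaining points of $\{0,\pi\}^3$, and then $|\operatorname{Re}t_{k+q}|\ge1/2$ on $\Sigma$. In both cases $\hat R(k+q)\le\hat R(k)/2$ on at least half of $\Sigma$, which gives \eqref{N}. For smaller nonzero $\|q\|$ use $\mathcal N(jq)\le j\mathcal N(q)$ with $j=\lceil Av/\|q\|\rceil$.

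Plancherel's formula and \eqref{N} prove \eqref{mix} for even $y$. For odd $y$, let $d_{\rm A}(y)$ be the part of $d(y)$ with $x\in{\rm A}$, and take $0\in{\rm A}$. We have
\[
\sum_{y\ \rm odd}|\tilde G(0,y)|^2=\int_k|t_k|^2\hat R(k)^2\ge c/v .
\]
By \eqref{CT}, half of this sum comes from $|y|\le C/v$. Hence some odd $y_0$ with $|y_0|\le C/v$ has $d_{\rm A}(y_0)\le Cv\mathcal P(v)$. The relations $d_{\rm A}(y)\le2d_{\rm A}(y_0)+2d(y-y_0)$ and $d(y)=d_{\rm A}(y)+d_{\rm A}(-y)$ now give \eqref{mix} for odd $y$.
\end{proof}

\subsection{Removal of a wall from a quantum state}

A wall costs an energy of order $v$ per unit area, whereas cutting fermionic bonds costs an energy of order one. The fermions must therefore be replaced gradually.

Let $V$ be a finite union of blocks, and let $W$ be its neighbourhood of width two blocks. Let $s=\pm1$ be constant on each component of the complement of $V$, with $s=1$ on the unbounded component. Choose angles $\theta_x\in[0,\pi/2]$ that equal $\pi/2$ within one block of $V$, vanish outside $W$, and have gradient at most $C/(K\xi)$. Put $w_x=\sin^2\theta_x$. With $\eta=\operatorname{sgn}u$ again, define
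\[
\eta^\circ=\begin{cases}\eta&\text{on }W,\\ s&\text{elsewhere},\end{cases}\qquad
\eta'=\begin{cases}s\eta&\text{on }W\setminus V,\\1&\text{elsewhere}.\end{cases}
\]

\begin{lemma}\label{L4}
Let $\Gamma=\cJ b$. There is a unital completely positive map $\mathcal R$ on observables, acting in a finite region, such that in every state
\begin{equation}\label{key}
\begin{split}
\av{\mathcal R(H_\Gamma)-H_\Gamma}\le{}&-c\cJ\sum_{x\in V}\av{\zeta_x^4}+C_Kv^2\sum_{x\in W}\av{\zeta_x}\\
&+\sum_xw_x\av{\Theta_x(\eta')-\Theta_x(\eta^\circ)}+\Err(W).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The operation has three steps.
\begin{enumerate}
\item Apply \eqref{ph} at the sites outside $V$ where $s=-1$. Their number is even, so this is done by an even unitary operator.
\item Replace the spins in $V$ by the product state of Lemma~\ref{L1}. Let $\vp'$ be the resulting configuration on $W$, extended by $m$.
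\item Prepare two auxiliary fermionic modes per site, conditionally on $\vp'$, in the Slater state with projector
\[
\Pi(\vp')=\frac12\begin{pmatrix}1-\sin a&\cos a\\ \cos a&1+\sin a\end{pmatrix}.
\]
Here $a=a(T_{\vp'})$ and $a(\lambda)=\max\{-\frac\pi2,\min\{\frac\pi2,\lambda/\omega_0\}\}$. Rotate $c_x$ into $c_x\cos\theta_x+\tilde c_x\sin\theta_x$, where $\tilde c_x$ is the first auxiliary mode, and discard the auxiliary modes.
\end{enumerate}
The auxiliary state is prepared in a sufficiently large finite box. Only finitely many matrix elements occur below, and they converge uniformly in $\vp'$ as the box grows.

\emph{Fermionic energy.} Let $\vp=\sigma$ on $W$ and $\vp=ms$ elsewhere. Let $\varrho$ be the original one-fermion density matrix, conditioned on the spins, minus $1/2$. Thus $\|\varrho\|\le1/2$. Steps 1 and 2 preserve every term that survives the multiplication by $\cos\theta_x\cos\theta_y$ in step 3. Also
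\[
1-\cos\theta_x\cos\theta_y=\sqrt{w_xw_y}+O((\theta_x-\theta_y)^2).
\]
Within $\Err(W)$, the change of $\av{H_0}$ is therefore the expectation of
\[
-\tfrac12\Tr(\sqrt w\,T_{\vp'}\sqrt w\,\sin a)-\Tr(\sqrt w\,T_\vp\sqrt w\,\varrho).
\]
These terms satisfy
\begin{align}
\Tr(\sqrt w\,T_\vp\sqrt w\,\varrho)&\ge-\tfrac12\sum_xw_x|T_\vp|_{xx},\label{old}\\
-\tfrac12\Tr(\sqrt w\,T_{\vp'}\sqrt w\,\sin a)&\le-\tfrac12\sum_xw_x|T_{\vp'}|_{xx}+\Err(W).\label{new}
\end{align}
For \eqref{old}, split $T_\vp$ into its positive and negative parts. For \eqref{new}, replace $\sqrt{w_xw_y}$ by $(w_x+w_y)/2$, again with an error quadratic in the gradient. The function $|\lambda|-\lambda\sin a(\lambda)$ is at most $2\omega_0$ and vanishes for $|\lambda|>2\omega_0$. By \eqref{dos} it contributes at most $Cv\omega_0$ per site.

\emph{Transverse energy.} Step 3 multiplies the matrix elements of $X_x$, $x\in W$, by overlaps of auxiliary states whose fields differ only at $x$. The difference quotient of $e^{ia(\lambda)}$ is at most $C_K/(|\lambda|+|\lambda'|+v)$ in modulus. Let $\mu_x,\mu'_x$ be the spectral measures at $x$ of the two one-particle operators. These operators differ by a rank-one term, so by \eqref{dos}
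\[
\|\Pi-\Pi'\|_{\rm HS}^2\le C_Kv^2\int\frac{d\mu_x(\lambda)}{|\lambda|+v}\int\frac{d\mu'_x(\lambda')}{|\lambda'|+v}\le C_Kv .
\]
The squared overlap is at least $1-\frac12\|\Pi-\Pi'\|_{\rm HS}^2$. Choose the Slater vectors real and continuous on the cube $[-1,1]^W$. The estimate holds along the whole segment joining the two fields, so the overlap stays positive and is at least $1-C_Kv$. The cost is at most $C_K\Gamma v|W|=o(v^2)|W|$.

Altogether, the energy change is at most
\[
\sum_xw_x\av{e_x(\vp')-e_x(\vp)}-\Gamma\sum_{x\in V}(b-\av{X_x})+\Err(W).
\]
Insert \eqref{split}. Treat $\eh$ by Lemma~\ref{L1} in $V$ and by \eqref{cut} outside $V$, and treat $\el$ by Lemma~\ref{L2}. This gives \eqref{key}.
\end{proof}

\subsection{Condensate density}

For a state $\psi$ on $\mathbb Z^3$ invariant under even translations, let $E_0(\psi)$ be the energy of $H_0$ per site, measured from that of the free Fermi sea. Let $b_\psi/2$ be the modulus of the site average of $\psi(S^-_x)$. Put
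\[
\mathcal E(\psi)=E_0(\psi)-\Omega b_\psi^2/4 .
\]
We first reduce \eqref{ham} to this functional, in the usual way for infinite-range interactions \cite{bru}. With $M=N^{-1}\sum S^-_x$ and $M_s=N^{-1}\sum\ve_xS^-_x$,
\[
H=H_0-\Omega NM^\dagger M+\Omega NM_s^\dagger M_s .
\]

Tile the torus by independent copies of $\psi$ on large cubes of even side, and invert half of the copies through their centres. Inversion preserves $H_0$ and exchanges the sublattices, so the contribution of $M_s$ per site vanishes in the limit. Thus the limiting ground state energy per site is at most $\inf\mathcal E$.

Conversely, $\av{M^\dagger M}$ is bounded by the same expression for the average of $S^-$ over any fixed even cube. Drop the term with $M_s$, take the limiting state, and decompose it into ergodic states. By the mean ergodic theorem, the limiting energy is at least the average of $\mathcal E$ over this decomposition. Equality must hold throughout. Hence almost every ergodic component $\psi$ minimizes $\mathcal E$, and
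\begin{equation}\label{dec}
n_0=\frac14\int b_\psi^2\,d\psi,\qquad \mathcal S=\frac14\int\sigma_\psi^2\,d\psi .
\end{equation}
Here $d\psi$ is the decomposing measure and $\sigma_\psi$ is the site average of $\psi(\sigma_x)$.

Given an invariant state, rotate the spins about the $z$ axis so that the site average of $X_x$ is $b_\psi$, and choose $m^2=1-b_\psi^2$. Apply \eqref{old} with $w$ the indicator of a large cube, then Lemmas \ref{L1} and \ref{L2} and the inequality $\Theta_x\ge0$. Since $\cJ/v^2\to\infty$, we have $C_Kv^2\zeta\le c\cJ\zeta^4+o(v^2)$. Letting the cube grow, we obtain
\[
E_0(\psi)\ge\el_x(m)-\tfrac12(J_0+\cJ m^2)-v^2[CK^{-2}+o(1)].
\]
For any $m$, apply the operation of Lemma~\ref{L4} with $s=1$ in a periodic array of large cubes, and average over translations. By \eqref{new} and Lemmas \ref{L1} and \ref{L2}, this state attains the bound to the same accuracy. It has $b_\psi=b+O(C_Kv)$.

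Now $\eh_x(m)=-\frac12(J_0+\cJ)m^2$, and $K$ is arbitrary. Using \eqref{split} and \eqref{Jb}, we conclude that for a minimizer $\psi$ the value $y=1-b_\psi^2$ minimizes, within $o(v^2)$, the function
\begin{equation}\label{F}
\mathcal F(y)=-\frac12\int_k\Big(\sqrt{|t_k|^2+v^2y}-|t_k|\Big)-\frac{\Omega+v^2\kappa}4(1-y),\qquad0\le y\le1 .
\end{equation}
The shell $|\operatorname{Re}t_k|\le v$ gives $\mathcal F''\ge cv^2$. For fixed $m>0$, by \eqref{Om},
\[
4v^{-2}\mathcal F'(m^2)=z-[\chi(vm)-\chi(v)]\to z-\Phi_D(m).
\]
To obtain this limit, use $\operatorname{Re}t_k/v$ as an integration variable. Zero is a regular value of $\tau_k$, and
\[
\int_{-\infty}^\infty\big[(\lambda^2+a_1^2)^{-1/2}-(\lambda^2+a_2^2)^{-1/2}\big]d\lambda=\ln(a_2^2/a_1^2).
\]
Consequently $b_\psi^2\to1-m_*^2$, uniformly over the minimizers. This proves the assertion about $n_0$. Since $\sigma_\psi^2+b_\psi^2\le1$, it also gives $\mathcal S\le m_*^2/4+o(1)$.

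\subsection{Long-range chess-board order}

It remains to bound $|\sigma_\psi|$ from below when $m_*>0$. Let $\psi$ be an ergodic minimizer, rotated as above. Linearizing the concave term $-\Omega b_\psi^2/4$ shows that $\psi$ minimizes the energy per site of $H_\Gamma$ with $\Gamma=\Omega b_\psi/2$. Define $m$ by $\Gamma=\cJ\sqrt{1-m^2}$. Since $\Omega/2\cJ\to1$, this is possible for small $v$, and $m\to m_*$.

Fix $0<\vartheta<1/6$. Constants may now depend on $\vartheta$ and $m_*$. Give a block the label $\pm$ if $\pm\sigma_B\ge(1-2\vartheta)m$, and the label 0 otherwise. Call it \emph{bad} unless it and its 26 neighbours have the same nonzero label.

For a finite set $\gamma$ of $|\gamma|$ blocks, let $\gamma_j$ be its neighbourhood of width $j$ blocks. Put $\nu=\lceil\ln^3K\rceil$. Let $s=\pm1$ be constant on each component of the complement of $\gamma$. A block of $\gamma$ \emph{conforms} if it is bad. A block of $\gamma_\nu\setminus\gamma$ conforms if its label is $s$.

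\begin{lemma}\label{L5}
Let $\mathcal A$ be the event that at most $K^{-3}|\gamma|$ blocks of $\gamma_\nu$ fail to conform. For large $K$ and then small $v$, uniformly in $\gamma$ and $s$,
\[
\psi(\mathcal A)\le\exp[-2|\gamma|/(K^3v)].
\]
\end{lemma}

\begin{proof}
By the symmetry \eqref{ph} we may assume that $s=1$ at infinity. Suppose that the bound fails.

\emph{A reweighted state.} For $B\subset\gamma_\nu$, consider the vector of the 27 block magnetizations around $B$. Let $f_B$ be its distance from the conforming vectors, divided by $\vartheta m/2$ and truncated at 1. Put
\[
Z=\sum_Bf_B,\qquad F=e^{-Z/v},\qquad\av{\,\cdot\,}=\psi(F\cdot F)/\psi(F^2).
\]
On $\mathcal A$ we have $Z\le K^{-3}|\gamma|$. Jensen's inequality gives $e^{2\av Z/v}\le1/\psi(F^2)$, so
\begin{equation}\label{Z}
\av Z\le2K^{-3}|\gamma| .
\end{equation}

For $0<\lambda<1$ the map
\[
O\mapsto\lambda F\mathcal R(O)F+(1-\lambda F^2)^{1/2}\,O\,(1-\lambda F^2)^{1/2}
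\]
is a local quantum operation. It cannot lower the energy of $\psi$. Otherwise, applying it on a sparse periodic array and averaging over translations would lower the energy per site. Differentiation at $\lambda=0$ gives
\[
\av{\mathcal R(H_\Gamma)-H_\Gamma}\ge\frac{\psi([F,[F,H_\Gamma]])}{2\psi(F^2)} .
\]
Only the transverse field contributes to the commutator. One flip changes $\ln F$ by at most $C/(v\xi^3)\le Cv^2$. The right side is therefore at least $-C_K\Gamma v^4\xi^3|\gamma|$, and
\begin{equation}\label{stab}
\av{\mathcal R(H_\Gamma)-H_\Gamma}\ge-o(1)\,v^2\xi^3|\gamma| .
\end{equation}

\emph{The reweighted state contains walls.} Use \eqref{key} and \eqref{stab} with $V=\gamma_{\nu-2}$, together with the rough bounds $\zeta_x\le3$ and $\Theta_x\le C_Kv^2$. Since $\cJ/v^2\to\infty$, H\"older's inequality gives
\begin{equation}\label{apr}
\sum_{x\in\gamma_{\nu-2}}\av{\zeta_x}=o(1)\,\xi^3|\gamma| .
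\end{equation}
Call $B\subset\gamma_{\nu-3}$ \emph{regular} if $f_B<1$ and $|\sigma_{B'}-m\eta_{B'}|\le\vartheta m/2$ for all 27 blocks $B'$ around it. By \eqref{block}, \eqref{Z} and \eqref{apr}, the expected number of irregular blocks is at most $3K^{-3}|\gamma|$.

We use the isoperimetric inequality in a cubic grid \cite{bl}: a set of $j$ points occupying at most half of the grid has at least $cj^{2/3}$ boundary edges inside it. The number of its points on the surface of the grid is then at most $C$ times the number of these edges. Indeed, a line perpendicular to a face and starting in the set either contains a boundary edge or lies entirely in the set.

If $B\subset\gamma$ is regular, each sign of $\eta$ occupies a fraction at least $\vartheta/54$ of the surrounding 27 blocks. Either the minority fractions of their cells sum to at least $cK^3$, or each majority sign occurs in at least $cK^3$ cells. In both cases $\sum\mathsf p_\eta(Q)\ge cK^2$ over these blocks. Thus
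\begin{equation}\label{P}
P_j:=\sum_{Q\subset\gamma_j}\av{\mathsf p_\eta(Q)}\quad\text{satisfies}\quad
cK^2|\gamma|\le P_j\le6K^3(2\nu+1)^3|\gamma|
\end{equation}
for $1\le j\le\nu$.

If $B$ is regular and outside $\gamma$, then $s\eta_B\ge1/2$, so at most half of its cells have majority sign $-s$. Sum the fraction of sites with $\eta\ne s$ over the surface cells of $B$. By the surface estimate above, the result is at most $C\sum_{Q\subset B}\mathsf p_\eta(Q)$.

\emph{Removing the walls.} Take $V=\gamma_j$ and $W=\gamma_{j+2}$, where $1\le j\le\nu-5$. The preceding estimate controls the walls created at the two surfaces of $W\setminus V$. Each irregular block contributes at most $CK^3$. Hence
\[
\sum_Q\av{\mathsf p_{\eta'}(Q)}+\sum_{Q\not\subset V}\av{\mathsf p_{\eta^\circ}(Q)}\le C(P_{j+2}-P_j+|\gamma|).
\]
Since $\Theta_x\ge0$ and $w=1$ on $\gamma_{j+1}$,
\[
\sum_xw_x[\Theta_x(\eta')-\Theta_x(\eta^\circ)]
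\le\sum_x\Theta_x(\eta')+\sum_{x\notin\gamma_{j+1}}\Theta_x(\eta^\circ)-\sum_x\Theta_x(\eta^\circ).
\]
Apply \eqref{up} to the first two sums and \eqref{low} to the third. Then \eqref{key}, \eqref{stab} and \eqref{apr}, divided by $v^2\xi^3$, give
\[
cP_j\le C\ln K\,\big(P_{j+2}-P_j+e^{-cK}P_j+|\gamma|\big)+CK\nu^3|\gamma| .
\]
For large $K$, the lower bound in \eqref{P} absorbs every term on the right except the increment of $P_j$. So $P_{j+2}\ge(1+c/\ln K)P_j$. Iterating gives $P_\nu\ge e^{c\ln^2K}P_1$, which contradicts \eqref{P}.
\end{proof}

We finish with a Peierls argument. Group the bad blocks into clusters by linking those at distance at most $\nu$ blocks. We use the following fact \cite{timar}: the part of the outer boundary of a connected subset of $\mathbb Z^3$ that is accessible from a given outside point is connected, if diagonal steps are allowed.

Let $\gamma$ be a finite cluster. Then $\gamma_\nu$ is connected and $\gamma_\nu\setminus\gamma$ contains no bad blocks. The label is therefore constant along the outer boundary of each component of the complement of $\gamma_\nu$. Extending it into these components gives a function $s$ for which all blocks conform. There are at most $C_K^j$ pairs $(\gamma,s)$ with $|\gamma|=j$ such that $\gamma$ contains or encloses a given block. By Lemma~\ref{L5}, their total probability is $o(1)$.

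Infinite clusters do not occur. Otherwise, by translation invariance, there would be $\alpha>0$ such that in every cube of $R^3$ blocks they occupy at least $\alpha R^3$ blocks with probability at least $\alpha$. Let $\gamma$ consist of the surface layer of the cube and all bad blocks linked to it inside the cube. Define $s$ as before inside, and put $s=1$ outside. Only $O(\nu R^2)$ blocks can fail to conform. For large $R$, Lemma~\ref{L5} thus bounds the probability of $|\gamma|\ge\alpha R^3$ by
\[
\sum_{j\ge\alpha R^3}C_K^j\,e^{-2j/(K^3v)}.
\]
For small fixed $v$ this tends to zero as $R\to\infty$, a contradiction.

If two blocks $B,B'$ do not have the same nonzero label, then one of them is bad, or a connected set of bad blocks separates them. In either case a finite cluster contains or encloses one of them. Uniformly in their distance,
\[
\psi(\sigma_B\sigma_{B'})\ge(1-2\vartheta)^2m^2-o(1).
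\]
Averaging over $B,B'$ and using ergodicity gives the same bound for $\sigma_\psi^2$. Since $\vartheta$ is arbitrary, \eqref{dec} yields $\mathcal S\to m_*^2/4$. The theorem is proved.

\subsection{Phase diagram}

We restore $t_2$, so that $D=2(t_1-t_2)/|g|$. As $\Omega$ increases, the limiting order parameters pass continuously from a charge density wave through the SS phase to a uniform superfluid. To order $g^2$ the SS region is
\begin{equation}\label{win}
\Omega_-<\Omega<\Omega_-+\frac{g^2}{4t_2}\,z_c(D),\qquad
\Omega_-=\frac{g^2}4\Big[\chi\Big(\frac{|g|}2\Big)-\frac\kappa{t_2}\Big].
\end{equation}
Let $\rho_2$ and $\rho_3$ be the densities of states of the square and cubic lattices with unit hopping. By \eqref{Phi},
\begin{equation}\label{width}
z_c(D)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\rho_2(2\cos k)\ln\Big(1+\frac1{D^2\sin^2k}\Big).
\end{equation}

For isotropic hopping $z_c=\infty$, and $m_*=e^{-z/[2\rho_3(0)]}$ for $z>0$. For $D\ne0$ the width is finite and decreases strictly with $|D|$. This proves the narrowing observed in \cite{mys} for the present model. It also shows that an anisotropy of order $|g|$, much smaller than the band width, is enough to produce it.

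For large $|D|$, the neighbourhoods of $k=0$ and $k=\pi$ dominate \eqref{width}. Since $\int_{-\infty}^\infty\ln(1+\lambda^{-2})\,d\lambda=2\pi$,
\[
z_c(D)\sim2\rho_2(2)/|D| .
\]
These values of $k$ correspond to nodal lines of the fermionic spectrum. The equation $t_k=0$ has solutions whenever $0<t_1\le3t_2$, which includes the parameters used in \cite{mys}. The narrowing was attributed there to a gap. In three dimensions the anisotropy splits the bands only away from these lines, and this partial splitting already cuts off the nesting logarithm.

Finally, decoupling the interaction as in \cite{mys} gives \eqref{F} without $\kappa$. The missing term, $-v^2\kappa(1-m^2)/4$, is the energy gained when the fermions follow the on-site fluctuations of the bosonic density. It favours the condensate and lowers both boundaries by $g^2\kappa/4t_2$. Corrections to Hartree theory that persist at weak coupling are also known in the Hubbard model \cite{dongen}. Here the decoupled theory predicts the interval $\kappa<z<\kappa+z_c(D)$ instead of $0<z<z_c(D)$. For sufficiently large $|D|$ the two intervals are disjoint.

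\section{Conclusions}

The hard-core BFHM on a cubic double-well lattice, with infinite-range bosonic hopping, has supersolid ground states at weak coupling. The proof keeps the on-site interaction exactly and establishes both long-range orders at fixed $g$. The supersolid region is given asymptotically by \eqref{win} and \eqref{width}. Its width decreases strictly with the anisotropy, and its position contains a fluctuation correction that the mean field decoupling misses.

The results concern zero temperature, the particle-hole symmetric point and $t_1-t_2=O(g)$. No numerical bound on the admissible $g$ is obtained. Outside \eqref{win} we prove that one order parameter tends to zero with $g$, but not that it vanishes at finite $g$. For nearest-neighbour bosonic hopping, the long-wavelength fluctuations of the condensate phase must also be controlled, and that case is not settled here.

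\end{document}
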